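\documentclass[11pt,oneside]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=2.6cm]{geometry}
\newtheorem{theo}{Theorem}[section]
\newtheorem{lem}{Lemma}[section]
\newtheorem{cor}{Corollary}[section]
\numberwithin{equation}{section}
\newcommand\ep{\varepsilon}
\newcommand\vp{\varphi}
\newcommand\RE{\operatorname{Re}}
\newcommand\IM{\operatorname{Im}}
\newcommand\cA{\mathcal A}
\newcommand\cB{\mathcal B}
\newcommand\cL{\mathcal L}
\newcommand\cP{\mathcal P}
\newcommand\cV{\mathcal V}
\newcommand\pp{\mathbf p}
\newcommand\sa{\mathsf a}
\newcommand\sbb{\mathsf b}
\newcommand\fin{\ \ \ \fbox{}\medskip}

\begin{document}

\begin{center}{\Large\bf Nonexistence of the spreading speed in free boundary\\[1mm] problems of the prey-predator model}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{quote}
\noindent{\bf Abstract.} We consider the Lotka-Volterra prey-predator model with constant coefficients in one space dimension, in which both species expand through a common Stefan free boundary $x=h(t)$. We prove that the asymptotic spreading speed need not exist. For an open set of coefficients there is an interval $[s_-,s_+]$ such that every path with velocity in this interval is followed, up to a bounded error, by the free boundary of some solution. In particular, the lower and upper limits of $h(t)/t$ can be prescribed in $[s_-,s_+]$ by changing only the initial data. The proof rests on the construction of a semi-wave with a triple zero eigenvalue, near which the front moves chaotically.

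\noindent{\bf Keywords:} Prey-predator model; Free boundary problems; Spreading speed; Semi-wave; Shilnikov chaos.

\noindent{\bf AMS subject classifications (2020)}: 35K51, 35R35, 35B40, 37L10, 92D25.
\end{quote}

\section{Introduction}

A basic prediction of reaction-diffusion models of invasion is that a population introduced into a homogeneous environment expands at an asymptotically constant speed, determined by the environment alone. The purpose of this paper is to show that this prediction can fail for one prey and one predator.

We study the model of Wang \cite{W},
\begin{equation}\label{1.1}
\left\{\begin{array}{ll}
u_t-u_{xx}=u(1-u-av),&t>0,\ \ 0<x<h(t),\\[1mm]
v_t-dv_{xx}=v(c-v+bu),&t>0,\ \ 0<x<h(t),\\[1mm]
u=v=0,\ \ h'(t)=-\mu(u_x+\rho v_x),\ \ &t>0,\ \ x=h(t),\\[1mm]
h(0)=h_0,\ \ (u,v)(0,x)=(u_0,v_0)(x),\ \ &0\le x\le h_0,
\end{array}\right.
\end{equation}
where $u$ is the prey, $v$ is the predator and $\pp=(a,b,c,d,\mu,\rho)\in(0,\infty)^6$. The problem is called (DFB) if $u=v=0$ at $x=0$, and (NFB) if $u_x=v_x=0$ at $x=0$. Initial data are {\it admissible} if they belong to $C^2([0,h_0])$, are positive in $(0,h_0)$, vanish at $h_0$ and satisfy the condition at $0$. For such data there is a unique global bounded solution \cite[Theorem 1.1]{W}.

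Wang proved a spreading-vanishing dichotomy and, under an additional hypothesis, an upper bound for $\limsup h(t)/t$. He left open whether the spreading speed $\lim h(t)/t$ exists, and asked how it depends on the parameters.

For one species the speed exists and is that of the unique semi-wave (Du and Lin \cite{DLin}, Du and Lou \cite{DLou}). If $s$ denotes this speed, then $h(t)-st$ even converges \cite{DMZ}. Exact speeds have also been found for competition models \cite{DWZ,WND,DWu}, where a comparison principle is available. For prey-predator models, speed estimates in the case of two different free boundaries are given in \cite{WZh}, and spreading speeds for the Cauchy problem in \cite{DGM}. The classical examples of fronts with no speed use a heterogeneous medium \cite{GGN} or initial data with an irregular infinite tail \cite{HN}. Neither is present in (\ref{1.1}). Our main result is the following.

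\begin{theo}\label{th1.1}
Let $\ep_0>0$. There are a nonempty open set $\mathcal O\subset\{\pp:\ ac>1,\ ab<\ep_0\}$ and numbers $0<s_-<s_+$ with the following property. Let $\pp\in\mathcal O$, and let $g$ be any Lipschitz function on $[0,\infty)$ with $s_-\le g'\le s_+$. Then each of {\rm(DFB)} and {\rm(NFB)} has smooth admissible initial data for which
\[\sup_{t\ge0}|h(t)-g(t)|<\infty.\]
This solution satisfies $\inf_t\max_xu(t,x)>0$ and, for some $C,\kappa>0$,
\begin{equation}\label{1.2}
u(t,x)+|v(t,x)-c|\le C\big(e^{-\kappa x}+e^{-\kappa(h(t)-x)}\big).
\end{equation}
\end{theo}

Let $g'$ take two values alternately, on intervals of rapidly increasing length. This gives:

\begin{cor}\label{c1.1}
For every $\pp\in\mathcal O$ and all $s_-\le\underline s\le\overline s\le s_+$, each of {\rm(DFB)} and {\rm(NFB)} has a solution with
\[\liminf_{t\to\infty}\frac{h(t)}t=\underline s,\qquad\limsup_{t\to\infty}\frac{h(t)}t=\overline s.\]
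\end{cor}

So the spreading speed need not exist, and when it exists it is not a function of the parameters. By even reflection, the same holds for the problem of \cite{W} with two free boundaries and equal Stefan coefficients at the two ends.

In the variable $y=h(t)-x$, the region near the front is governed by
\begin{equation}\label{1.3}
\left\{\begin{array}{ll}
u_t+su_y=u_{yy}+u(1-u-av),&y>0,\\[1mm]
v_t+sv_y=dv_{yy}+v(c-v+bu),\ \ &y>0,\\[1mm]
u=v=0,\ \ s(t)=\mu(u_y+\rho v_y),&y=0.
\end{array}\right.
\end{equation}
A {\it semi-wave} is a bounded positive steady state of (\ref{1.3}). In the semi-waves that we construct, a band of prey runs ahead of a sharp front of predators. A few predators live inside the band and multiply fastest at its centre. Their descendants reach the two edges of the band after different delays, and these delays produce a triple zero eigenvalue.

That such an eigenvalue leads to chaos of Shilnikov type \cite{Sh} was proposed in \cite{ACST} and proved by Ib\'a\~nez and Rodr\'iguez \cite{IR}. The closest earlier work is that of Chirilus-Bruckner, van Heijster and Rademacher \cite{CHR}. They used this route to obtain chaotic front velocities for an Allen-Cahn equation coupled to three linear equations through a suitably chosen function. In (\ref{1.1}) there are only two equations and the nonlinearities are fixed, so the main task is to find the degenerate wave. We also mention that Lou and Xin \cite{LX} recently found Hopf bifurcations in a predator-prey model with heterogeneous coefficients on a fixed domain. Besides standard theory, our proof uses one published computer-assisted result on an ordinary differential equation, due to Wilczak \cite{Wi}. It is stated in Section 4.

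The paper is arranged as follows. Section 2 constructs a family of semi-waves. Section 3 studies their spectra and finds the triple eigenvalue. In Section 4 we obtain solutions of (\ref{1.3}) which follow a given path. Section 5 returns to (DFB) and (NFB) and proves Theorem \ref{th1.1}. Section 6 contains some comments.

\section{Semi-waves in the half line}

In Sections 2 and 3 we write (\ref{1.3}) in the form
\begin{equation}\label{2.1}
\left\{\begin{array}{ll}
\ep(u_t+su_y)=u_{yy}+u(1-\alpha u-Av),&y>0,\\[1mm]
\delta(v_t+sv_y)=\delta^2v_{yy}+v(r-v+\theta^2u),\ \ &y>0,\\[1mm]
u=v=0,\ \ s=\mu_1u_y+\mu_2v_y,&y=0.
\end{array}\right.
\end{equation}
In the variables $t/\ep$, $\alpha u$, $\ep v/\delta$ and $\ep s$, this is (\ref{1.3}) with
\begin{equation}\label{2.2}
a=\frac{A\delta}\ep,\quad b=\frac{\ep\theta^2}{\alpha\delta},\quad c=\frac{\ep r}\delta,\quad d=\ep\delta,\quad\mu=\frac{\ep\mu_1}\alpha,\quad\mu\rho=\delta\mu_2.
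\end{equation}
We shall adjust three parameters $\lambda=(k,\gamma,\nu)$, which range over a compact subset of $(0,\infty)^3$. We put
\[\ep=\gamma\eta,\qquad\alpha=\tfrac34\eta,\qquad A=(k\eta)^{-2},\]
while $\nu$ will enter through $\mu_1$ and $\mu_2$. The small numbers $\eta,\theta,\delta$ are fixed {\it in this order}. The letters $C,\kappa$ denote positive constants which may depend on the numbers already fixed, but not on $\lambda$. We write $\widehat f(\zeta)=\int_0^\infty e^{-\zeta t}f(t)\,dt$ and $\overline f(t)=\int_t^\infty f$ for real functions $f$ of $t$.

We recall a standard fact. Let $l_1,l_2>0$ and $f\in L^\infty(0,\infty)$.

\begin{quote}
(L) The problem $w''-2l_1w'+w(f-l_2w)=0$ in $(0,\infty)$, $w(0)=0$, has at most one bounded positive solution. It has one if and only if $\int(\chi'^2+(l_1^2-f)\chi^2)<0$ for some $\chi\in H_0^1$. The solution, understood as $0$ when there is none, increases with $f$ (strictly where it is positive). It is continuous in $C^1_{\rm loc}$ under bounded a.e.\ convergence of the coefficients.
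\end{quote}
Necessity follows with $\chi=e^{-l_1y}w$. Conversely, the condition gives a compactly supported lower solution, and hence a maximal positive solution. Its Wronskian with any other solution, taken with weight $e^{-2l_1y}$, gives uniqueness. The rest follows by comparison and compactness.

\subsection{The prey equation with a step function as predator}

Let $I$ be the indicator function of $(\ell,\infty)$, so that $I'$ is the Dirac mass at $\ell$. Consider
\begin{equation}\label{2.3}
u''-2\ep u'+u(1-\alpha u-AI)=0\ \ \mbox{in }(0,\infty),\qquad u(0)=u(\infty)=0.
\end{equation}
For $y\le\ell$, the solution with initial slope $n$ near $1$ is
\begin{equation}\label{2.4}
n(1+\ep y)\sin y+\frac\alpha3n^2(1-\cos y)^2+O(\eta^2).
\end{equation}
For $y>\ell$ we apply the stable manifold theorem in the variable $y/(k\eta)$. It shows that the decaying solutions are described by $k\eta u'+ju=0$, where $j=1+O(\eta)$ is smooth in $(u,\eta,\lambda)$. By the implicit function theorem, the two pieces match when
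\begin{equation}\label{2.5}
\ell=\ell(n)=\pi+\eta(n-k)+O(\eta^2).
\end{equation}
Both expansions may be differentiated. {\it From now on $\ell=\ell(1)$, and $u$ is the corresponding positive solution of} (\ref{2.3}). It has exactly one critical point $y_m=\pi/2+O(\eta)$, and $u''(y_m)=-1+O(\eta)$.

Let $\cL=\partial^2-2\ep\partial+1-2\alpha u-AI$, with the Dirichlet condition at $0$. Its essential spectrum lies in $\RE z\le1-A$. It is symmetric for the weight $e^{-2\ep y}$ and $\cL u<0$, so its eigenvalues are negative. Hence for $\RE z\ge-\kappa$ there is a unique decaying solution $e_z$ of $\cL e_z=\ep ze_z$ with $e_z(0)=1$. Put
\[P(z)=e_z'(0)-2\ep,\qquad\vp=u'(0)e_0-u'.\]
The function $\vp$ is the derivative of $u$ with respect to $\ell$, since both vanish at $0$ and solve $\cL\vp=-Au(\ell)I'$. So (\ref{2.4}) and (\ref{2.5}) give
\begin{equation}\label{2.6}
P(0)=\frac{\vp'(0)}{u'(0)}=\frac1\eta+O(1),\qquad\vp=P(0)u+\frac14(1-\cos y)^2+O(\eta)\ \ \mbox{in }C^1([0,\ell]).
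\end{equation}
Define
\[m=\frac\nu{2P(0)},\qquad\Delta_0(z)=1+mz-2mP(z).\]
By Green's formula, $-\ep\int e^{-2\ep y}|e_z|^2$ equals $\IM P(z)/\IM z$ for nonreal $z$, and equals $P'(z)$ for real $z$. Therefore
\begin{equation}\label{2.7}
\frac{\Delta_0(z)-\Delta_0(0)}z\ne0\ \ \mbox{for }\RE z\ge0,\qquad\Delta_0(0)=1-\nu,\qquad\Delta_0'(0)=\frac\pi2\nu\gamma+O(\eta).
\end{equation}

We next introduce the delays. The function $q(y)={\rm sgn}(y_m-y)\sqrt{u(y_m)-u(y)}$ is smooth on $[0,\ell]$, and $2q'(y_m)=-\sqrt2+O(\eta)$. Let $Y(t;y)$ be the flow of $\dot Y=2q(Y)$. Then $Y-y_m$ and $\partial_yY$ are $O(e^{-t})$. Write $[f](t)=f(Y(t;\ell))-f(Y(t;0))$, and define
\begin{equation}\label{2.8}
G=[\vp],\qquad K=-[q],\qquad H=K-\overline G,\qquad E(\zeta)=\Delta_0'(0)+\widehat H(\zeta).
\end{equation}
It will turn out that $\zeta E(\zeta)$ is the limit of the characteristic function of the semi-wave.

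\begin{lem}\label{l2.1}
There is a closed box $\Omega\subset(0,\infty)^3$ such that the following hold for small $\eta$.

{\rm(i)} The map $J_0(\lambda)=(1-\nu,E(0),E'(0))$ has no zero on $\partial\Omega$, and $\deg(J_0,\Omega,0)\ne0$.

{\rm(ii)} If $\lambda\in\Omega$ and $J_0(\lambda)=0$, then $E''(0)\ne0$, and $E(\zeta)\ne0$ whenever $\RE\zeta\ge0$, $\zeta\ne0$.
\end{lem}

{\bf Proof}. {\it Step 1}: The limit of $H$. When $\eta=0$ the two trajectories are $\pi/2\pm\beta(t)$, where
\[\dot\beta=-2\sqrt2\sin(\beta/2),\qquad\beta(0)=\pi/2.\]
In this case $K=2\sqrt2\sin(\beta/2)$, $[\frac14(1-\cos y)^2]=\sin\beta$ and $[u]=0$. Since $P(0)\sim1/\eta$, we need $[u]$ to first order.

By (\ref{2.3}),
\[u(y_m+x)/u(y_m)=\cos x+\ep(x\cos x-\sin x)+\alpha\cdot(\mbox{an even function})+O(\eta^2).\]
So the level $u(y_m)\cos\beta$ is taken at two points $y_m\pm x_\pm(\beta)$ with
\[x_+-x_-=2\ep w(\beta)+O(\eta^2),\qquad w(\beta)=\beta\cot\beta-1.\]
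At both points $|\dot Y|=2\sqrt{2u(y_m)}\sin(\beta/2)$. The left trajectory starts from $\beta=\pi/2$, and the right one from $\beta=\pi/2-k\eta+O(\eta^2)$. Hence the right trajectory reaches the level $\beta$ earlier than the left one, by the time $\eta\big(k/2+\gamma D(\beta)\big)+O(\eta^2)$, where
\[D(\beta)=\int_\beta^{\pi/2}\frac{-w'(x)}{\sqrt2\sin(x/2)}\,dx.\]
It follows that $[u]/\eta\to(k/2+\gamma D(\beta))\frac d{dt}\cos\beta$. Moreover $[u]=-[q^2]$ is smooth in $\eta$, and its first two $\eta$-derivatives are $O(e^{-t})$. Using (\ref{2.6}) and $\overline{\sin\beta}=\sqrt2\sin(\beta/2)$, we obtain $H=H_0+O(\eta e^{-t})$, where
\[H_0=F_0-kF_1-\gamma F_2,\qquad F_0=\sqrt2\sin\frac\beta2,\quad F_1=\sin^2\frac\beta2,\quad F_2=\int_0^\beta D(x)\sin x\,dx.\]
Thus $E\to E_0:=\pi\nu\gamma/2+\widehat{H_0}$ uniformly in $\RE\zeta\ge-1/2$.

The function $-w'(x)/x$ is a power series in $x^2$ with positive coefficients. It equals $2/3$ at $0$ and $1$ at $\pi/2$, so it is at most $\frac23+\frac13(2x/\pi)^2$ on $[0,\pi/2]$. Also $x/(\sqrt2\sin(x/2))\le\pi/2$ there. Hence $0\le D\le7\pi^2/36<2$, and
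\[0<F_2\le4F_1.\]

{\it Step 2}: The zero of the limit map. Let $\sa_j=\int_0^\infty F_j\,dt$ and $\sbb_j=\int_0^\infty tF_j\,dt$. Changing the variable from $t$ to $\beta$, we find $\overline{F_0}=\beta/2$ and $\overline{F_1}=(1-\cos(\beta/2))/\sqrt2$, and then
\[\sa_0=\frac\pi4,\qquad\sa_1=\frac{\sqrt2-1}2,\qquad\frac\pi{4\sqrt2}<\sbb_0<\frac{\pi^2}{16},\qquad\sbb_1=-\ln\cos\frac\pi8=0.079\ldots\]
For $\nu=1$, the equations $E_0(0)=E_0'(0)=0$ read
\[\sa_1k-(\pi/2-\sa_2)\gamma=\sa_0,\qquad\sbb_1k+\sbb_2\gamma=\sbb_0.\]
Since $\sa_2\le4\sa_1<\pi/2$, the determinant is positive. Since $\sa_1\sbb_0>\sa_0\sbb_1$, the solution has $k,\gamma>0$. Let $\Omega$ be a small box centred at this nondegenerate zero $(k,\gamma,1)$. This proves (i). The second equation gives $k<\sbb_0/\sbb_1<8$, and the first then gives
\begin{equation}\label{2.9}
\frac\gamma k\le\frac{\sa_1-\pi/32}{\pi/2-4\sa_1}<0.15.
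\end{equation}

{\it Step 3}: The other zeros. Consider the centre of $\Omega$. We have $F_0<\sqrt2\,\overline{F_0}$ and
\[F_1=(1+\cos(\beta/2))\sqrt2\,\overline{F_1}>1.7\sqrt2\,\overline{F_1}.\]
By (\ref{2.9}), $kF_1>\sqrt2(k+4\gamma)\overline{F_1}\ge\sqrt2(k\overline{F_1}+\gamma\overline{F_2})$. Hence $\sqrt2\,\overline{H_0}-H_0>0$. As $E_0(0)=E_0'(0)=0$, integration by parts yields
\[\frac{\zeta+\sqrt2}\zeta E_0(\zeta)=\int_0^\infty\big(\sqrt2\,\overline{H_0}-H_0\big)(1-e^{-\zeta t})\,dt.\]
The right side has a simple zero at $0$, and positive real part elsewhere in $\RE\zeta\ge0$. So the only zero of $E_0$ in this half plane is a double zero at $0$. Also $E_0\to\pi\gamma/2>0$ at infinity. The zeros of $J_0$ approach the centre of $\Omega$ as $\eta\to0$, so (ii) follows from Hurwitz's theorem.\fin

We fix such an $\eta$, small enough that $A\ge8$, $\ep\le1/4$ and $\vp(y_m)>0$ on $\Omega$.

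\subsection{The existence and shape of semi-waves}

We look for $r\in[7/8,2]$ and bounded positive functions $U,V$ such that
\begin{equation}\label{2.10}
\left\{\begin{array}{ll}
U''-2\ep U'+U(1-\alpha U-AV)=0,&y>0,\\[1mm]
\delta^2V''-2\delta V'+V(r-V+\theta^2U)=0,\ \ &y>0,\\[1mm]
U(0)=V(0)=0,\quad V(\ell)=1/2.
\end{array}\right.
\end{equation}
Such a pair is a semi-wave of (\ref{2.1}) with speed $s=2$, if we define $\mu_1,\mu_2>0$ by
\begin{equation}\label{2.11}
\mu_1U'(0)=2-\delta/m,\qquad\mu_2V'(0)=\delta/m.
\end{equation}
Put $p=\delta V'/V$, $W=e^{-y/\delta}V$ and $Q=r-1+\theta^2U-V$. Then
\begin{equation}\label{2.12}
\delta^2W''+QW=0,\qquad\delta p'+(p-1)^2+Q=0.
\end{equation}
Fix $y_1<y_2<y_3$ in $(\pi/2,\pi)$, which lie between $y_m$ and $\ell$ for all $\lambda\in\Omega$.

\begin{theo}\label{th2.1}
Let $\theta$ be small. For all small $\delta$ and all $\lambda\in\Omega$, problem $(\ref{2.10})$ has a solution. Every sequence of solutions with $\delta\to0$ has a subsequence along which $\lambda$ converges and the following hold.

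{\rm(i)} $r\to r_\theta$, and $U\to u_\theta$ in $C^1_b([0,\infty))$. Here $u_\theta$ solves $(\ref{2.3})$ with $I$ replaced by $(r_\theta+\theta^2u_\theta)I$, and $r_\theta=1-\theta^2\max u_\theta$. As $\theta\to0$, all such limits tend to $u$ in $C_b^1([0,\infty))$ and in $C^\infty([0,\ell])$, uniformly in $\lambda$.

{\rm(ii)} $V\le e^{-(\ell-y)/(64\delta)}$ on $[0,\ell]$ and $V\ge1/2$ on $[\ell,\infty)$.

{\rm(iii)} Let $y_m$ and $q$ be formed from $u_\theta$. Then $p\to1+\theta q$ locally uniformly in $(0,\ell)$, and $p\to0$ locally uniformly in $(\ell,\infty)$. There is $\kappa_0\in(0,\theta/2)$, independent of the sequence, such that
\[p'\le-\kappa_0\ \mbox{ and }\ 0<p\le C|p'|\ \mbox{ on }(0,y_3],\qquad-C\le p\le1-\kappa_0\ \mbox{ on }[y_1,\infty).\]

{\rm(iv)} Let $v_+=r_\theta+\theta^2u_\theta(\ell)$. Then $V(\ell+\delta\xi)\to\cV(\xi)$ in $C^2_{\rm loc}(\mathbb R)$, where
\[\cV''-2\cV'+\cV(v_+-\cV)=0,\qquad\cV(-\infty)=0,\quad\cV(\infty)=v_+.\]
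The function $\cP=\cV'/\cV$ satisfies $\cP(-\infty)=1+\theta q(\ell)$, and its derivatives decay exponentially at $\pm\infty$.
\end{theo}

{\bf Proof}. Let $\theta^2\le\alpha/8$. Let $\mathcal K$ be the set of $U\in C^{1,1}$ with $0\le U\le1/\alpha$ and $U+|U'|+|U''|\le C_0e^{-y}$. It is compact and convex in $C_b$. By comparison, we may choose $C_0$ so that the bounded nonnegative solutions of the first equation of (\ref{2.10}) lie in $\mathcal K$ whenever $I/2\le V\le3$.

{\it Step 1}: The predator equation. Let $0\le U\le1/\alpha$ and $r\in[7/8,2]$. Let $V>0$ be a bounded solution of the second equation with $V(0)=0$. Then $V\le3$. We claim that
\begin{equation}\label{2.13}
p\ge1/64\quad\mbox{wherever}\quad V\le3/4.
\end{equation}
Indeed, $\delta p'\le-1/32-p^2$ as long as $p<1/64$ and $V\le13/16$. Starting from a point where (\ref{2.13}) fails, $p$ would become negative within the distance $\delta/2$, before $V$ could reach $13/16$. It would then tend to $-\infty$ at a finite point, which is impossible.

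If $V(\ell)\le1/2$, then (\ref{2.13}) gives the first bound in (ii). Since $W$ has no positive zero, Sturm's theorem then gives, uniformly for $U\in\mathcal K$,
\begin{equation}\label{2.14}
r+\theta^2\max_{[0,\ell]}U\le1+o(1)\quad\mbox{as }\delta\to0.
\end{equation}
On the other hand, $r+\theta^2\max U>1$ by (L). If $V(\ell)=1/2$, then (\ref{2.13}) also gives the second bound in (ii). For $U\in\mathcal K$, the maximum principle now yields
\begin{equation}\label{2.15}
|V-r-\theta^2U|\le C\delta+Ce^{-(y-\ell)/(8\delta)}\quad\mbox{on }[\ell,\infty).
\end{equation}

{\it Step 2}: Existence and (i). Let $U\in\mathcal K$ and let $V$ be given by (L). For $r=7/8$ we have $V=0$. For $r=2$ we have $V(\ell)>1/2$, by (\ref{2.14}). So exactly one $r\in(7/8,2)$ gives $V(\ell)=1/2$. Inserting this $V$ into the first equation and applying (L), we get a continuous map of $\mathcal K$ into itself. By Schauder's theorem it has a fixed point.

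By Step 1, $V\to I$ boundedly and a.e.\ when first $\delta\to0$ and then $\theta\to0$. So by (L) every fixed point is close to $u$. In particular it is positive and has its maximum in $(0,\ell)$. Assertion (i) now follows from Step 1 and the compactness of $\mathcal K$.

{\it Step 3}: Assertions (iii) and (iv). We have $Q\to-\theta^2q^2$ in $C^2_{\rm loc}([0,\ell))$, and $Q\le-\kappa_0^2$ on $[y_1,\infty)$ for some $\kappa_0>0$. As $W$ decays, this gives $p-1=\delta W'/W\le-\kappa_0$ on $[y_1,\infty)$. The lower bound for $p$, and its limit for $y>\ell$, follow from (\ref{2.13}), (\ref{2.15}) and elliptic estimates in the variable $y/\delta$.

In the Riccati equation (\ref{2.12}) we have $p(0+)=\infty$. The root $1+\theta q$ attracts forwards on $(0,y_m)$ and backwards on $(y_m,\ell)$. So $p\to1+\theta q$ locally uniformly in these two intervals. For the same reason, the linear equation
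\begin{equation}\label{2.16}
\delta p''+2(p-1)p'=-Q'
\end{equation}
gives $p'\to\theta q'$ there.

Now $\delta(W^2p')'=-W^2Q'$, and $Q'$ changes sign once on $[0,y_3]$, from $+$ to $-$. Since $W^2p'$ is negative at $0$ and at $y_3$, we get $p'<0$ on $(0,y_3]$. In particular, $p$ converges uniformly near $y_m$ too.

Where $p>3$, (\ref{2.12}) gives $\delta p'\le-p$. It remains to bound $p'$ at an interior maximum point at which $p\le3$. There, (\ref{2.16}) and its derivative give $4|p'|\ge|Q'|$ and $2p'^2\ge-Q''$. Since $\max\{|Q'|,-Q''\}\ge\kappa$ on $[0,y_3]$, we obtain (iii) after decreasing $\kappa_0$.

The convergence in (iv) follows from (ii) and (\ref{2.15}). Finally $\cP\le1-\kappa_0$, so $\cP(-\infty)$ is the smaller characteristic root $1-\sqrt{1-v_+}=1+\theta q(\ell)$. Both end states are hyperbolic equilibria of the system for $(\cV,\cP)$, which gives the exponential decay.\fin

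\section{The eigenvalue problem}

We linearize (\ref{2.1}) at the semi-wave and look for solutions proportional to $e^{zt}$. Denote the variations of $U$, $V$, $s$, $r$ by $\phi$, $\psi=V\Psi/\delta$, $\sigma$, $\tau$. Allowing for error terms $f_1,f_2$, we get
\begin{align}
\ep z\phi+\ep\sigma U'&=\phi''-2\ep\phi'+(1-2\alpha U-AV)\phi-AU\psi+f_1,\label{3.1}\\
z\Psi+\sigma p&=\delta\Psi''+2(p-1)\Psi'-\psi+\theta^2\phi+\tau+f_2.\label{3.2}
\end{align}
Here $\phi$ and $\psi$ are bounded and vanish at $0$, so $\Psi$ is bounded and smooth on $[0,\infty)$. The eigenvalue problem consists of (\ref{3.1}) and (\ref{3.2}) with $\tau=f_1=f_2=0$, together with the linearized Stefan condition. By (\ref{2.11}), the latter is
\begin{equation}\label{3.3}
m\sigma-(2m-\delta)\frac{\phi'(0)}{U'(0)}-\Psi(0)=0.
\end{equation}
The displacement of the predator front is $\Lambda=-\psi(\ell)/V'(\ell)=-\Psi(\ell)/p(\ell)$.

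\subsection{The limit $\delta\to0$}

Fix $\theta$ and a subsequence as in Theorem \ref{th2.1}. We now form the objects of Section 2.1 from $u_\theta$, keeping $m$ and $\ell$ unchanged, and using
\[\cL=\partial^2-2\ep\partial+1-2\alpha u_\theta-A(r_\theta+2\theta^2u_\theta)I.\]
The limit problem is
\begin{equation}\label{3.4}
\left\{\begin{array}{ll}
(\cL-\ep z)\phi=\ep\sigma u_\theta'+A\tau u_\theta I-\Lambda Av_+u_\theta(\ell)I',\ \ &y>0,\\[1mm]
z\Psi-2\theta q\Psi'=\theta^2\phi+\tau-\sigma(1+\theta q),&0<y<\ell,\\[1mm]
\phi(0)=\phi(\infty)=0,\quad\Psi(\ell)=-(1+\theta q(\ell))\Lambda,
\end{array}\right.
\end{equation}
with $\Psi$ Lipschitz on $[0,\ell]$. For a fixed small $\kappa_1\in(0,\kappa_0)$, put
\[\omega(y)=1+\delta^{-1}e^{-\kappa_1|y-\ell|/\delta},\qquad N=\|\phi\|_\infty+\|\Psi\|_\infty+|\sigma|+|\tau|.\]
We assume that $f_1,f_2$ are smooth and satisfy
\begin{equation}\label{3.5}
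\begin{gathered}
|f_1|+|f_2|\le C\delta\omega^2,\qquad|f_2'|\le C|p'|\ \mbox{ on }(0,y_3],\\
\int_0^{\ell+1}f_1\to0,\qquad\delta f_2(\ell+\delta\xi)\to0\ \mbox{ locally uniformly in }\xi.
\end{gathered}
\end{equation}
Then $|f_1|\le C\omega$, $f_1\to0$ in distributions, and $\|f_2/\omega\|_\infty\to0$.

\begin{lem}\label{l3.1}
Consider solutions of $(\ref{3.1})$, $(\ref{3.2})$ with $\delta\to0$, $\RE z\ge-\kappa_0$ and $N\le C$.

{\rm(i)} If $|z|\to\infty$, then $\phi'(0)\to0$ and $\Psi(0)\to0$. If also $\sigma,\tau\to0$, then $N\to0$.

{\rm(ii)} If $z$ converges, then $|\phi'|\le C$ and $|\psi|+|\Psi'|\le C\omega$. A subsequence of $(\phi,\Psi,\sigma,\tau,\Lambda)$ converges to a solution of $(\ref{3.4})$, with convergence of $\phi'(0)$ and $\Psi(0)$. If this solution is zero, then $N\to0$ along the subsequence.
\end{lem}

{\bf Proof}. {\it Step 1}: Bounds for $\Psi$. By Kato's inequality, $w=|\Psi|$ satisfies
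\[-\delta w''-2(p-1)w'+(V/\delta-\kappa_0)w\le|\theta^2\phi+\tau-\sigma p+f_2|.\]
Apply the operator on the left to $e^{\min\{y,\ell\}}+e^{-\kappa_1(\ell-y)^+/\delta}$. By Theorem \ref{th2.1}(ii),(iii), the result is at least $\kappa\omega$ on $(y_1,\infty)$, and the corner at $\ell$ is concave. Hence
\begin{equation}\label{3.6}
\sup_{y\ge y_1}|\Psi|\le C\big(|\Psi(y_1)|+\|\phi\|_\infty+|\sigma|+|\tau|+\|f_2/\omega\|_\infty\big).
\end{equation}
On $[\ell,\infty)$ the function $C\delta\omega$ is an upper solution. With Theorem \ref{th2.1}(ii), this gives $|\psi|\le C\omega$ everywhere.

{\it Step 2}: Bounds for $\phi$. We have $\phi''-2\ep\phi'-(1+\ep z)\phi=O(\omega)$. Write $\langle z\rangle=1+|z|$. The Green function $\mathcal G$ of this operator satisfies
\[\langle z\rangle^{1/2}|\mathcal G(y,y')|+|\partial_y\mathcal G(y,y')|\le Ce^{-\kappa\langle z\rangle^{1/2}|y-y'|}.\]
So $|\phi'|\le C$, and $\|\phi\|_\infty+|\phi'(0)|\to0$ if $|z|\to\infty$. On $[\ell+1,\infty)$ we have $AV\ge4$, and the maximum principle gives $|\phi|\le C(e^{-y}+\delta)$.

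{\it Step 3}: $|\Psi'|\le C$ on $[0,y_1]$. Let $\chi$ be a cutoff function supported in $[y_2,y_3]$. Multiply (\ref{3.2}) by $\chi^2$ times the conjugate of $\Psi$, integrate, and take real parts. This gives $\delta\int\chi^2|\Psi'|^2\le C+C\int\chi|\Psi'|$. So $|\Psi'(y_\delta)|\le C/\delta$ at some $y_\delta\in[y_2,y_3]$. Also $\Psi'(0)=\sigma/2$, because $p\sim\delta/y$ near $0$.

Now differentiate (\ref{3.2}). Since $\RE z-2p'\ge|p'|\ge\kappa_0$, the function $w=|\Psi'|$ satisfies
\[-\delta w''-2(p-1)w'+|p'|w\le C|p'|\quad\mbox{in }(0,y_\delta).\]
For large $C_1$, the function $C_1(1+\delta^{-1}e^{-\kappa_0(y_\delta-y)/\delta})$ is an upper solution. Indeed, its exponential part is an upper solution of the homogeneous inequality on $[y_1,y_\delta]$. On $(0,y_1]$ that part contributes only $o(|p'|)$, since $p\le C|p'|$. The bound follows.

{\it Step 4}: Proof of (i). Integrating (\ref{3.2}) over a compact subinterval of $(0,y_1]$ gives $z\int\Psi=O(1)$. By Step 3, $\Psi\to0$ uniformly on $[0,y_1]$. Now use Step 2 and (\ref{3.6}).

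{\it Step 5}: Proof of (ii). On $[y_1,\infty)$, equation (\ref{3.2}) gives $\delta(W^2\Psi')'=W^2O(\omega)$. Moreover $W(y')\le W(y)e^{-\kappa_0(y'-y)/\delta}$ for $y'\ge y\ge y_1$. Integrating from $y$ to $\infty$ gives $|\Psi'|\le C\omega$.

So along a subsequence, $\Psi$ converges locally uniformly in $[0,\ell)$ to a Lipschitz solution of the second equation of (\ref{3.4}). Also $\psi(\ell+\delta\xi)\delta$ converges to a bounded solution of $w''-2w'+(v_+-2\cV)w=0$. The solutions bounded at $+\infty$ are the multiples of $\cV'$. Hence
\begin{equation}\label{3.7}
\Psi(\ell+\delta\xi)\to-\Lambda\cP(\xi)\quad\mbox{in }C^1_{\rm loc}(\mathbb R).
\end{equation}
The bound $|\Psi'|\le C\omega$ shows that the outer limit takes the value $-\Lambda\cP(-\infty)$ at $\ell$. This is the last condition of (\ref{3.4}).

Locally in $(\ell,\infty)$ we have $\Psi\to0$, $p\to0$ and $|\Psi'|\le C$. So (\ref{3.2}) gives $\psi\to\theta^2\phi+\tau$ weakly there. Together with (\ref{3.7}) and $|\psi|\le C\omega$, this yields
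\[\psi\to(\theta^2\phi+\tau)I-\Lambda v_+I'\]
locally in the sense of measures. The first equation of (\ref{3.4}) follows. The last assertion is a consequence of Step 2 and (\ref{3.6}).\fin

\subsection{The limit $\theta\to0$}

\begin{lem}\label{l3.2}
The following hold for small $\theta$ and every limit $u_\theta$.

{\rm(i)} If $z=\sigma=\Lambda=0$, then $(\ref{3.4})$ has only the zero solution.

{\rm(ii)} If $\tau=0$ and $\RE z\ge-\theta/2$, then $(\ref{3.4})$ has exactly one solution for each $\Lambda$. For $z=0$ and $\Lambda=1$, it has $\sigma\ne0$ and $\Psi(0)\ne0$.

{\rm(iii)} For the solution with $\tau=0$ and $\Lambda=1$, put
\[\Delta_\theta(z)=m\sigma-2m\frac{\phi'(0)}{u_\theta'(0)}-\Psi(0),\qquad J_\theta=\Big(\Delta_\theta(0),\Delta_\theta'(0),\frac\theta2\Delta_\theta''(0)\Big).\]
Then $J_\theta\to J_0(\lambda)$ uniformly as $\theta\to0$. If $J_\theta=0$, then $\Delta_\theta'''(0)\ne0$, and $\Delta_\theta$ has no zero other than $0$ in $\RE z\ge0$.
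\end{lem}

{\bf Proof}. In this proof the constants do not depend on $\theta$. Evaluating the second equation of (\ref{3.4}) at $y_m$ gives
\begin{equation}\label{3.8}
\sigma=\theta^2\phi(y_m)+\tau-z\Psi(y_m).
\end{equation}
In case (i), this gives $|\tau|\le\theta^2\|\phi\|_\infty\le C\theta^2|\tau|$. So $\tau=0$, and then $\phi=\Psi=0$.

Now let $\tau=0$ and $\zeta=z/\theta$. Define
\[Rf(y)=\int_0^\infty e^{-\zeta t}\big(f(Y(t;y))-f(y_m)\big)dt,\qquad\mbox{so that}\quad|Rf|\le\frac{C\|f'\|_\infty}{1+|\zeta|}.\]
Note that $\cL u_\theta'=Av_+u_\theta(\ell)I'$. The two differential equations are therefore equivalent to (\ref{3.8}) together with
\begin{equation}\label{3.9}
\begin{aligned}
\phi&=\Lambda\big(u_\theta'(0)e_z-u_\theta'\big)+\ep(\sigma-z\Lambda)(\cL-\ep z)^{-1}u_\theta',\\
\Psi&=\Psi(y_m)+\theta R\phi-\sigma Rq.
\end{aligned}
\end{equation}
So (\ref{3.4}) reduces to two linear equations for $\sigma$ and $\Psi(y_m)$, with coefficients holomorphic in $z$.

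Let $n=|\Lambda|+|\sigma|/\langle z\rangle$. The usual resolvent bounds give $\|\phi\|_\infty+\langle z\rangle^{-1/2}\|\phi'\|_\infty\le Cn$. Hence $|R\phi|\le Cn$, and (\ref{3.8}) gives $|\sigma Rq|\le C\theta(n+|\Psi(y_m)|)$. The condition at $\ell$ and (\ref{3.8}) now yield
\begin{equation}\label{3.10}
\Psi=-\Lambda+O(\theta n),\qquad\sigma=z\Lambda+O\big((\theta|z|+\theta^2)n\big).
\end{equation}
Thus $n\le C|\Lambda|$. This proves uniqueness, and hence existence. For $z=0$ and $\Lambda=1$, we get $\Psi(0)=-1+O(\theta)$ and $\sigma=\theta^2(\vp(y_m)+O(\theta^2))>0$. This proves (ii).

Let $\Lambda=1$. By (\ref{3.10}), $\Delta_\theta(z)=mz(1+O(\theta))+O(\langle z\rangle^{1/2})$. So the zeros of $\Delta_\theta$ lie in a fixed disc. In this disc, $\phi=\vp+O(|z|+\theta^2)$ in $W^{1,\infty}$, and (\ref{3.9}) gives
\begin{align*}
\phi'(0)/u_\theta'(0)&=P(z)+O(\theta|z|+\theta^2),\\
-\Psi(0)&=1+\theta q(\ell)+\theta\widehat G(\zeta)+z\widehat K(\zeta)+O(\theta|z|+\theta^2).
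\end{align*}
By (\ref{2.8}), $\theta(\widehat G(\zeta)-\widehat G(0))+z\widehat K(\zeta)=z\widehat H(\zeta)$. By Theorem \ref{th2.1}(i), the functions $P$ and $\widehat H$ converge to those formed from $u$. In terms of the latter, we conclude that $\Delta_\theta(0)=1-\nu+o(1)$ and
\begin{equation}\label{3.11}
\Delta_\theta(z)-\Delta_\theta(0)=\Delta_0(z)-\Delta_0(0)+z\widehat H(z/\theta)+o(1)(|z|+\theta)
\end{equation}
uniformly as $\theta\to0$. In particular,
\[\theta^{-1}\big(\Delta_\theta(\theta\zeta)-\Delta_\theta(0)\big)\to\zeta E(\zeta)\]
locally uniformly in $\RE\zeta\ge-1/2$. Hence $J_\theta\to J_0$.

Suppose that the last assertion fails along a sequence $\theta\to0$. We may assume that $\lambda$ tends to a zero of $J_0$. By Lemma \ref{l2.1}(ii) and Hurwitz's theorem, $\Delta_\theta'''(0)\ne0$, and any other zeros with $\RE z\ge0$ must satisfy $|z|/\theta\to\infty$. At such zeros $\widehat H(z/\theta)\to0$. Dividing (\ref{3.11}) by $z$, we contradict (\ref{2.7}).\fin

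\subsection{A semi-wave with a triple zero eigenvalue}

Let $\mathcal X=L^2(0,\infty)^2$ and $\mathcal D=(H^2\cap H^1_0)^2$. Suppose that $(U_*,V_*)$ is a semi-wave of (\ref{1.3}) for the parameter $\pp_*$, which tends to $(0,c_*)$ exponentially. In terms of $Z=(u-U_*,\,v/c-V_*/c_*)$, problem (\ref{1.3}) becomes
\begin{equation}\label{3.12}
Z_t=F(Z,\pp)=F(0,\pp)+\cA_\pp Z+\cB_\pp(Z,Z),\qquad s=s(Z,\pp).
\end{equation}
Here $F:\mathcal D\times(0,\infty)^6\to\mathcal X$ is smooth, and $\cA_\pp$ generates an analytic semigroup. The bilinear map $\cB_\pp$, with values in $\mathcal X$, and the affine function $s$ are continuous on $\mathcal Y=(H^{7/4}\cap H_0^1)^2\subset C_b^1$. We write $\cA_*,\cB_*$ when $\pp=\pp_*$.

\begin{theo}\label{th3.1}
Let $\ep_0,\beta_0>0$. There is such a semi-wave, with $a_*c_*>1$ and $a_*b_*<\ep_0$, for which the following hold.

{\rm(i)} Zero is an eigenvalue of $\cA_*$ of geometric multiplicity one and algebraic multiplicity three. The rest of the spectrum lies in $\RE z\le-\kappa<0$.

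{\rm(ii)} Let $Z_1$ span the kernel. Then $D_Zs(0,\pp_*)Z_1\ne0$, and $\cB_*(Z_1,Z_1)$ is not in the range of $\cA_*$.

{\rm(iii)} There are $\pp_n\to\pp_*$, equilibria $Z^n\to0$ in $\mathcal D$, and positive numbers $\varsigma_n\to0$, such that the three roots of $z^3+\varsigma_n^2z-\varsigma_n^3\beta_0$ are eigenvalues of $D_ZF(Z^n,\pp_n)$.
\end{theo}

{\bf Proof}. Fix $\theta$ so small that Lemma \ref{l3.2} holds, $A\theta^2/\alpha<\ep_0$, and $|J_\theta-J_0|<\frac12\min_{\partial\Omega}|J_0|$. By (\ref{2.2}), $ab<\ep_0$ and $ac=Ar>1$. Each statement below holds for small $\delta$, uniformly on $\Omega$, since it is verified along arbitrary subsequences as in Theorem \ref{th2.1}.

The solutions of (\ref{2.10}) tend exponentially to $(0,r)$. The linearization at this constant state is triangular, and its spectrum lies in $\RE z\le-1$. The linear problems below are relatively compact perturbations of it, bordered by one unknown and one condition. They are therefore Fredholm of index zero.

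{\it Step 1}: A continuous family. For fixed $\delta$, the set of solutions $(\lambda,r,U,V)$ of (\ref{2.10}) is compact in the $C_b^2$ topology. The kernel of the linearization of (\ref{2.10}) in $(r,U,V)$ consists of the solutions of (\ref{3.1}), (\ref{3.2}) with $z=\sigma=\Lambda=f_1=f_2=0$. It is trivial, since otherwise we could normalize $N=1$ and contradict Lemmas \ref{l3.1}(ii) and \ref{l3.2}(i). Positivity persists under perturbation, by the maximum principle for $y>\ell$. So by the implicit function theorem, the solution set is a finite covering of $\Omega$. As $\Omega$ is simply connected, we may choose a solution depending continuously on $\lambda$.

{\it Step 2}: The characteristic function. Let $\tau=f_1=f_2=0$, and let $z$ vary in a bounded part of $\RE z\ge-\kappa_0$. In the same way, Lemmas \ref{l3.1}(ii) and \ref{l3.2}(ii) show that $N\le C|\Lambda|$. So there is exactly one solution with $\Lambda=1$. Let $\Delta(z)$ be the left side of (\ref{3.3}) for this solution. It is holomorphic in $z$, real for real $z$, and continuous in $\lambda$. Along the subsequences considered, $\Delta\to\Delta_\theta$ locally uniformly.

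The operator defined by (\ref{3.1})--(\ref{3.3}) differs only in its scalar component from the invertible operator defined by (\ref{3.1}), (\ref{3.2}) and $\Lambda$. Composing the first with the inverse of the second gives a triangular operator with diagonal $({\rm Id},\Delta(z))$. Hence the eigenvalues are the zeros of $\Delta$. They are geometrically simple, and their algebraic multiplicity is the order of the zero.

The eigenvalues with $\RE z\ge0$ remain bounded as $\delta\to0$. Otherwise we normalize $N=1$; then Lemma \ref{l3.1}(i) and (\ref{3.3}) give $\sigma\to0$, and so $N\to0$, a contradiction.

Put $J(\lambda)=(\Delta(0),\Delta'(0),\theta\Delta''(0)/2)$. By Lemma \ref{l2.1}(i) and the choice of $\theta$, we have $\deg(J,\Omega,0)\ne0$. By Lemma \ref{l3.2}(iii) and Hurwitz's theorem, (i) holds at every zero of $J$. The first part of (ii) holds there by Lemma \ref{l3.2}(ii).

{\it Step 3}: The quadratic term. Suppose that the second part of (ii) fails at zeros of $J$ along a sequence $\delta\to0$. Let $(\phi,\Psi,\sigma)$ be the null vector with $\Lambda=1$. Then there are $\phi_2,\Psi_2,\sigma_2$ such that
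\[U+t\delta\phi+\tfrac12t^2\delta\phi_2,\qquad V\exp\big(t\Psi+\tfrac12t^2\Psi_2\big),\qquad2+t\delta\sigma+\tfrac12t^2\delta\sigma_2\]
satisfy the steady equations of (\ref{2.1}) to second order in the parameter $t$.

Let $\chi$ be a cutoff function equal to $0$ on $[0,y_3]$ and to $1$ in a neighbourhood of $[\ell,\infty)$. Put $\Theta=\chi(y)\cP'((y-\ell)/\delta)$. Then $(\phi_2,\Psi_2-\Theta,\sigma_2)$ solves (\ref{3.1}), (\ref{3.2}) with $z=\tau=0$ and
\begin{align*}
f_1&=-\delta^{-1}AUV(\Psi^2+\Theta)-2AV\phi\Psi-2\alpha\delta\phi^2-2\ep\delta\sigma\phi',\\
f_2&=\delta\Theta''+2(p-1)\Theta'+2\delta\Psi'^2-2\delta\sigma\Psi'-\delta^{-1}V(\Psi^2+\Theta).
\end{align*}
The Stefan condition gives
\begin{equation}\label{3.13}
m\sigma_2-(2m-\delta)\phi_2'(0)/U'(0)-\Psi_2(0)=\Psi(0)^2.
\end{equation}

We check (\ref{3.5}). The bound $C\delta\omega^2$ follows from Lemma \ref{l3.1}(ii) and Theorem \ref{th2.1}(ii),(iv), as $\kappa_1$ is small. On $(0,y_3]$, equation (\ref{3.2}) gives $\delta\Psi''=O(p)$, so $|f_2'|\le C|p'|$. By (\ref{3.7}) and the identity $\cV(\cP^2+\cP')=\cV''$,
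\begin{gather*}
\int_0^{\ell+1}f_1\to-Au_\theta(\ell)\int_{\mathbb R}\cV''=0,\\
\delta f_2(\ell+\delta\xi)\to\big(\cP'+(\cP-1)^2-\cV\big)''=0.
\end{gather*}

Adding a multiple of the null vector, we may assume that $\Psi_2-\Theta$ vanishes at $\ell$. Divide $(\phi_2,\Psi_2-\Theta,\sigma_2)$ by $\max\{1,N\}$, where $N$ is its norm. Lemmas \ref{l3.1}(ii) and \ref{l3.2}(ii) then show that $N\to0$ and $\phi_2'(0)\to0$. So the left side of (\ref{3.13}) tends to $0$. The right side does not, by Lemma \ref{l3.2}(ii). This contradiction proves (ii).

{\it Step 4}: Unfolding. Fix a small $\delta$. The remainder of $\Delta$ on division by $z^3+\varsigma^2z-\varsigma^3\beta_0$ is a real polynomial of degree at most two. As $\varsigma\to0$, it tends to the Taylor polynomial of $\Delta$ at $0$, uniformly on $\Omega$. Since $\deg(J,\Omega,0)\ne0$, for small $\varsigma$ it vanishes at some $\lambda_\varsigma\in\Omega$. Along a sequence, $\lambda_\varsigma$ tends to a zero of $J$. We take the semi-wave belonging to this zero. The convergence of the semi-waves holds in $\mathcal D$, since their tails decay uniformly exponentially. The change of variables (\ref{2.2}) multiplies the eigenvalues by $\ep$, which only changes $\varsigma$. This proves (iii).\fin

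\section{Chaotic motion of the front in the half line}

Wilczak \cite{Wi} proved that, for infinitely many $c_0>0$, the Michelson equation $w'''+w'+w^2/2=c_0^2$ has a homoclinic orbit to each of its equilibria $\pm\sqrt2c_0$. Fix such a value, and put $\beta_0=\sqrt2c_0$ and $w=-\beta_0-2X$. Then
\begin{equation}\label{4.1}
X'''+X'=\beta_0X+X^2
\end{equation}
has a nonzero solution $X_0$ homoclinic to $0$. The roots of $z^3+z-\beta_0$ have the form $2\varrho$ and $-\varrho\pm i\varpi$ with $\varrho,\varpi>0$. Integration of (\ref{4.1}) gives
\begin{equation}\label{4.2}
M:=\int_{\mathbb R}X_0=-\frac1{\beta_0}\int_{\mathbb R}X_0^2\ne0.
\end{equation}
We regard (\ref{4.1}) as a vector field in $(X_1,X_2,X_3)=(X,X',X'')$. The next lemma combines Shilnikov's horseshoe \cite{Sh} with (\ref{4.2}).

\begin{lem}\label{l4.1}
There are a closed ball $B\subset\mathbb R^3$ and numbers $x_-<x_+$ with the following property. Let a vector field be sufficiently close to $(\ref{4.1})$ in $C^1(B)$, and let $S\in C^1(B)$ be sufficiently close to $X_1$ in $C(B)$. Then for every Lipschitz function $g$ with $x_-\le g'\le x_+$, the field has a forward orbit in $B$ along which $\int_0^tS-g(t)$ is bounded.
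\end{lem}

{\bf Proof}. {\it Step 1}: The return map. By Belitskii's theorem \cite{Be}, a smooth field is $C^1$ linearizable at a hyperbolic equilibrium provided that its eigenvalues satisfy $\RE z_i\ne\RE z_j+\RE z_l$ whenever $\RE z_j<0<\RE z_l$. This condition holds here. So there are local coordinates $(w,\zeta)\in\mathbb C\times\mathbb R$ in which
\[\dot w=(-\varrho+i\varpi)w,\qquad\dot\zeta=2\varrho\zeta.\]
We may assume that the homoclinic orbit leaves through $(0,1)$ and returns through $(1,0)$.

A point $(e^{i\vartheta},\zeta)$ with small $\zeta>0$ reaches the plane $\zeta=1$ at time $T=-(2\varrho)^{-1}\ln\zeta$, with $w=\zeta^{1/2}e^{i(\vartheta+\varpi T)}$. The passage from this plane back to $|w|=1$ is a local $C^1$ diffeomorphism. The return map therefore has the form
\[\vartheta^+=O(\zeta^{1/2}),\qquad\zeta^+=\zeta^{1/2}\big(C_1\sin(\vartheta+\varpi T+\vartheta_0)+o(1)\big),\qquad C_1\ne0.\]
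These relations may be differentiated with $\partial_\vartheta$ and $\zeta\partial_\zeta$.

Fix a small $\vartheta_1>0$, and put
\[B_j=\{|\vartheta|\le\vartheta_1,\ |\varpi T+\vartheta_0-j\pi|\le2\vartheta_1\}.\]
For large $j$ we have $|\partial_\zeta\zeta^+|\ge\kappa\zeta^{-1/2}$ on $B_j$. On its top and bottom edges, $\zeta^+$ has opposite signs and modulus at least $\kappa\zeta^{1/2}$.

We use the two boxes $B_{2n}$ and $B_{3n}$ with $n$ large. The smallest value of $\zeta^{1/2}$ on them is much larger than the largest value of $\zeta$. Call a curve {\it vertical} if it is a graph $\vartheta=\vartheta(\zeta)$ of slope at most $L$, joining the top and bottom of one of the two boxes. If $L$ and then $n$ are large, the image of every vertical curve contains a vertical curve of each box. Moreover, along vertical curves, distances in $\zeta$ are expanded by a factor greater than $2$.

On $B_j$ the return time is $j\pi/\varpi+O(1)$. By dominated convergence, the integral of $X_1$ over one return is $M+O(\vartheta_1)+o(1)$. Since $M\ne0$, the mean values of $X_1$ over one return from $B_{2n}$ and from $B_{3n}$ lie in two disjoint compact intervals. Choose $[x_-,x_+]$ strictly between them.

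All these properties concern orbit segments of bounded length and are given by strict inequalities. So they persist under the perturbations in the statement, with $S$ in place of $X_1$.

{\it Step 2}: Following the path. Start from one vertical curve. Every choice of successive boxes determines a nested sequence of compact subarcs. Let $t_j$ be the time of the $j$-th return, and put $E_j=\int_0^{t_j}S-g(t_j)$. The return time and the integral of $S$ over one return are Lipschitz on each box. So, by the expansion, $E_j$ varies by at most a constant $C_2$ on the subarc determined by the first $j$ boxes.

Choose one point of this subarc. If $E_j>0$ there, take as the next box the one with mean values below $x_-$. Otherwise take the other one. For a point lying in all the subarcs, we have $|E_{j+1}-E_j|\le C$. Moreover $E_{j+1}<E_j$ if $E_j>C_2$, and $E_{j+1}>E_j$ if $E_j<-C_2$. So $E_j$ is bounded. As the return times are bounded, the lemma follows.\fin

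From now on $(U_*,V_*)$ is the semi-wave given by Theorem \ref{th3.1} for this $\beta_0$, and $s_*>0$ is its speed.

\begin{theo}\label{th4.1}
For every $r_1>0$ there are a nonempty open set $\mathcal O\subset\{|\pp-\pp_*|<r_1\}$ and numbers $0<s_-<s_+$ with the following property. For $\pp\in\mathcal O$ and Lipschitz $g$ with $s_-\le g'\le s_+$, equation $(\ref{3.12})$ has a solution $Z^g$ on $[0,\infty)$ such that $\|Z^g(t)\|_{\mathcal D}\le r_1$ and $\int_0^ts(Z^g,\pp)-g(t)$ is bounded.
\end{theo}

{\bf Proof}. By Theorem \ref{th3.1}(i), the parameter-dependent centre manifold theorem in Hilbert spaces \cite[Chapter 2]{HI} applies. For $\pp$ near $\pp_*$, it gives a locally invariant manifold in $\mathcal D$ which contains all small equilibria. This manifold is a graph over the three-dimensional generalized kernel $\mathcal E$ of $\cA_*$. It is $C^3$ jointly in $(\xi,\pp)$, $\xi\in\mathcal E$, and is tangent to $\mathcal E$ when $\pp=\pp_*$.

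Let $\dot\xi=f(\xi,\pp)$ be the reduced equation, let $\xi_n$ correspond to $Z^n$, and put $T_n=D_\xi f(\xi_n,\pp_n)$. Then $T_n\to T_*=\cA_*|_{\mathcal E}$, which is a single Jordan block. The spectrum of $D_ZF(Z^n,\pp_n)$ near $0$ has total multiplicity three. So by Theorem \ref{th3.1}(iii), the characteristic polynomial of $T_n$ is $z^3+\varsigma_n^2z-\varsigma_n^3\beta_0$.

Choose a linear form $l$ on $\mathcal E$ with $l(Z_1)=1$. The forms $l,lT_*,lT_*^2$ are independent, so we may use the coordinates $x_j=lT_n^{j-1}(\xi-\xi_n)$. In these coordinates,
\begin{gather*}
\dot x_1=x_2+O(|x|^2),\qquad\dot x_2=x_3+O(|x|^2),\\
\dot x_3=\varsigma_n^3\beta_0x_1-\varsigma_n^2x_2+(\beta_*+o(1))x_1^2+O\big(|x|(|x_2|+|x_3|)+|x|^3\big),
\end{gather*}
with the corresponding bounds for first derivatives. Here $\beta_*=lT_*^2\Pi\cB_*(Z_1,Z_1)$, and $\Pi$ is the spectral projection onto $\mathcal E$. The kernel of $lT_*^2\Pi$ is the range of $\cA_*$. So $\beta_*\ne0$ by Theorem \ref{th3.1}(ii).

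Put $x_j=\varsigma_n^{j+2}X_j/\beta_*$ and use the time $\varsigma_nt$. The resulting field converges to (\ref{4.1}) in $C^1(B)$. With $\sigma_*=D_Zs(0,\pp_*)Z_1\ne0$, we also have
\[s=s(Z^n,\pp_n)+\varsigma_n^3\frac{\sigma_*}{\beta_*}S,\qquad S\to X_1\ \mbox{ uniformly on }B.\]
Fix a large $n$ and keep these coordinates. Then Lemma \ref{l4.1} applies for all $\pp$ in a neighbourhood $\mathcal O$ of $\pp_n$. We take for $[s_-,s_+]$ the image of $[x_-,x_+]$ under the affine map $S\mapsto s$.\fin

\section{Nonexistence of the asymptotic spreading speed}

It remains to find a solution on the bounded habitat which approaches $Z^g$ exponentially. We use a shooting argument of Wa\.zewski type. In this section $\|\cdot\|$ is the norm of $\mathcal Y$, and $\chi$ is a smooth cutoff function with $\chi=1$ on $(-\infty,0]$ and $\chi=0$ on $[1,\infty)$.

\medskip
{\bf Proof of Theorem \ref{th1.1}}. We shall choose, in this order, $R$ large, $r_0$ small, $r_1$ small and $h_0$ large. The set $\mathcal O$, the numbers $s_\pm$ and the solution $Z^g$ are those of Theorem \ref{th4.1}.

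{\it Step 1}: The initial data. For $\xi=(\xi^u,\xi^v)\in\mathcal E$ with $|\xi|\le2r_0$, and $y=h_0-x$, put
\[u_0(x)=U_*(y)+\chi(y-R)\xi^u(y),\qquad v_0(x)=c\big(V_*(y)/c_*+\chi(y-R)\xi^v(y)\big).\]
The norm $|\cdot|$ on $\mathcal E$ is specified in Step 3. Since $U_*'(0),V_*'(0)>0$, these smooth functions are positive for $y>0$ if $r_0$ is small. We alter them on $0\le x\le1$, independently of $\xi$, so that they become admissible and remain bounded independently of $h_0$.

Let $(u,v,h)$ be the solution of (DFB) or (NFB). Define
\[Z(t,y)=\chi\Big(y-\frac{h(t)}2\Big)\Big(u(t,h(t)-y)-U_*(y),\ \frac{v(t,h(t)-y)}c-\frac{V_*(y)}{c_*}\Big),\]
extended by zero for large $y$. By parabolic estimates and uniqueness, $Z(t)\in\mathcal Y$ is continuous in $(t,\xi)$.

{\it Step 2}: The error caused by the cutoff. We claim that there are $r_*,\kappa_*>0$, depending only on the semi-wave, such that, as long as $\|Z\|\le r_*$,
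\begin{equation}\label{5.1}
\|Z_t-F(Z,\pp)\|_{\mathcal X}\le C_Re^{-\kappa h_0}e^{-\kappa_*t}.
\end{equation}
For small $r_*$ we have $s_*/2\le h'=s(Z,\pp)\le2s_*$. By comparison with constants, $u$ and $v$ are bounded independently of $h_0$.

Fix $1/a_*<v_1<v_2<c_*$. Take $L$ so large that $V_*>v_2$ on $[L,\infty)$, and that the positive solution of
\[-dw''=w(v_2-w),\qquad w(1)=w(2L-1)=0,\]
satisfies $w(L)>v_1$. Since $v_t-dv_{xx}\ge v(c-v)$ and $v_0\ge w$, we have $v(t,L)\ge v_1$. For small $r_*$ we also have $v(t,h(t)-L)\ge v_1$. Comparison with the constant $v_1$ gives $v\ge v_1$ for $L\le x\le h(t)-L$. In this region,
\[u_t-u_{xx}+(av_1-1)u\le0,\qquad(\partial_t-d\partial_x^2+v)(v-c)=buv.\]
For small $\kappa$, large multiples of $e^{-\kappa x}+e^{-\kappa(h(t)-x)}$ are upper solutions, first for $u$ and then for $\pm(v-c)$. This proves (\ref{1.2}), with $C$ depending on $R$ but not on $h_0$.

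By interior estimates, $u$, $v-c$ and their first $x$-derivatives are exponentially small in $h(t)$ for $|x-h(t)/2|\le1$. The function $Z_t-F(Z,\pp)$ vanishes for $y<h(t)/2$. Elsewhere it involves only these quantities and the exponential tail of the semi-wave. As $h(t)\ge h_0+s_*t/2$, we obtain (\ref{5.1}).

{\it Step 3}: The choice of $\xi$. Decrease $\kappa_*$ so that the nonzero spectrum of $\cA_*$ lies in $\RE z<-3\kappa_*$. As $T_*$ is nilpotent, there is a Euclidean norm $|\cdot|$ on $\mathcal E$ for which $|T_*|\le\kappa_*/4$.

For $\pp$ near $\pp_*$, let $\Pi_\pp$ be the spectral projection of $\cA_\pp$ belonging to its three eigenvalues near $0$. We identify its range with $\mathcal E$ by means of $\Pi$. On this range, $|\cA_\pp|\le\kappa_*/2$. On the complementary subspace we have the standard estimates \cite{He}
\[\|e^{t\cA_\pp}\|_{\mathcal Y\to\mathcal Y}+t^{7/8}\|e^{t\cA_\pp}\|_{\mathcal X\to\mathcal Y}\le Ce^{-2\kappa_*t},\]
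uniformly in $\pp$.

Put $w=Z-Z^g$, $w_c=\Pi_\pp w$ and $w_s=w-w_c$. By (\ref{3.12}) and (\ref{5.1}),
\[w_t=\cA_\pp w+\mathcal R,\qquad\|\mathcal R\|_{\mathcal X}\le C(r_1+\|w\|)\|w\|+C_Re^{-\kappa h_0}e^{-\kappa_*t}.\]
Let $\iota>0$ be small. We choose $R,r_0,r_1,h_0$ in turn, so that
\[|w_c(0)-\xi|+\|w_s(0)\|\le\iota r_0,\]
and so that $\|Z\|<r_*$ and $\|\mathcal R\|_{\mathcal X}\le\iota r_0e^{-\kappa_*t}$ as long as $|w_c|,\|w_s\|\le3r_0e^{-\kappa_*t}$. During this time, variation of constants gives $\|w_s\|\le C\iota r_0e^{-\kappa_*t}$. So the bound on $w_s$ cannot be the first to fail. Moreover,
\begin{equation}\label{5.2}
\frac d{dt}\big(e^{\kappa_*t}|w_c|\big)\ge\frac{\kappa_*}2e^{\kappa_*t}|w_c|-C\iota r_0>0\quad\mbox{when }\ e^{\kappa_*t}|w_c|\ge r_0/2.
\end{equation}

Suppose that for every $\xi$ there is a first time $t(\xi)\ge0$ at which $e^{\kappa_*t}|w_c|\ge r_0$. By (\ref{5.2}), $t(\xi)$ is continuous. Then $\xi\mapsto w_c(t(\xi))/|w_c(t(\xi))|$ maps the ball $|\xi|\le2r_0$ continuously into the unit sphere. On the boundary of the ball we have $t(\xi)=0$, and the map is close to $\xi/|\xi|$, so it has degree one. This is impossible.

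Hence for some $\xi$ we have $\|Z(t)-Z^g(t)\|\le Cr_0e^{-\kappa_*t}$ for all $t\ge0$. Then $h'(t)-s(Z^g(t),\pp)$ is integrable, and $h-g$ is bounded by Theorem \ref{th4.1}. The estimate (\ref{1.2}) was proved in Step 2. Finally, $u$ stays close to $U_*$ near the front, so $\inf_t\max_xu>0$.\fin

\section{Discussion}

We have shown that the long-term rate of invasion in (\ref{1.1}) is in general not determined by the coefficients. For $\pp\in\mathcal O$, all of the following occur, both for (DFB) and for (NFB).

(i) Every number in $[s_-,s_+]$ is the spreading speed of some solution.

(ii) Some solutions have no spreading speed. By (\ref{1.2}), the predator fills the habitat up to a bounded distance from its ends. So the advancing level sets $\{v=l\}$, $0<l<c$, have no speed either.

(iii) When the speed $s\in(s_-,s_+)$ exists, there is no universal correction term. Up to a bounded error, $h(t)-st$ can be any smooth function whose derivative tends to zero, for example $\pm\ln t$ or $\pm\sqrt t$ for large $t$.

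These examples belong to the strongly hunting case $ac>1$. For (NFB) it is known that in this case a spreading solution tends to $(0,c)$ on every compact set \cite[Theorem 3.4]{W}. That limit does not see the band of prey which survives at the front and causes the irregular motion. Since $ab$ can be arbitrarily small, no smallness condition on $ab$ alone guarantees a spreading speed.

The set $\mathcal O$ comes from a singular limit, and we have no estimate of its size. The initial data are selected by a topological argument, and we do not claim that those without a speed form an open set. Whether this can happen, and whether the speed can fail to exist when $ac<1$, are questions that the present argument leaves open.

\end{document}
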